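# Critical Velocity and Heating Rate of a Confined Dipolar Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the direction dependence of the Landau critical velocity for a dipolar condensate that is confined to a layer and polarized in its plane. The analysis uses the full three-dimensional Bogoliubov equations and covers every layer thickness. The elliptical law of the homogeneous gas survives only as a lower bound, and below an explicit density the critical velocity is exactly isotropic. As the relative dipolar strength $\varepsilon_{dd}$ approaches one, the ellipse is replaced by a truncated circle. The largest anisotropy attainable at any density then grows as $|\ln(1-\varepsilon_{dd})|^{1/3}$, instead of $(1-\varepsilon_{dd})^{-1/2}$. Heating is anisotropic even where its threshold is not: it sets in linearly across the field and with exponent $5/2$ along it.

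---

Landau explained frictionless flow by the kinematics of elementary excitations: a body cannot lose energy as long as it is slower than all of them [1]. Laser stirring has made this threshold accessible in atomic Bose and Fermi gases [2–4]. With dipolar interactions it can depend on direction. Wenzel *et al.* [5] observed this in a trapped condensate of $^{162}$Dy, where heating began at about twice the speed along the magnetic field as across it. The accepted interpretation [5,6] appeals to the spectrum of the homogeneous gas, while the effects of the trap have been left to simulations.

Here we include the confinement along the beam axis analytically, without an ansatz for the density profile or the excitations. It changes the angular law, the size of the anisotropy and the onset of heating. All results are derived in the Supplemental Material.

We begin by recalling the homogeneous gas of density $n_0$, atomic mass $m$ and contact coupling $g$. For $0<\varepsilon_{dd}<1$ we define

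$$
g_\perp=g(1-\varepsilon_{dd}),\qquad \lambda=\frac{3\varepsilon_{dd}}{1-\varepsilon_{dd}} . \tag{1}
$$

Sound travels at $v_{s,\perp}=\sqrt{g_\perp n_0/m}$ across the field and at $v_{s,\parallel}=\sqrt{1+\lambda}\,v_{s,\perp}$ along it. For motion at an angle $\alpha$ to the field, the criterion $v_c=\inf\omega(\boldsymbol k)/(\boldsymbol k\cdot\hat{\boldsymbol v})$, taken over $\boldsymbol k\cdot\hat{\boldsymbol v}>0$, gives the ellipse [5,7]

$$
v_c(\alpha)=\left(\frac{\sin^2\alpha}{v_{s,\perp}^2}+\frac{\cos^2\alpha}{v_{s,\parallel}^2}\right)^{-1/2}. \tag{2}
$$

For $^{162}$Dy, $\lambda\approx39$ and the two axes differ by a factor of about six.

Less is known for a confined gas. Critical velocities have been computed numerically [8], as have Bogoliubov spectra of flattened dipolar condensates [9,10]. The closest work is that of Ticknor *et al.* [11], who froze the transverse profile to a Gaussian. They found isotropic sound, and an anisotropic critical velocity caused by a roton for tilted dipoles. For in-plane dipoles their spectrum gives an isotropic threshold, but the frozen profile is accurate only for very weak interactions [9]. It also omits the surface modes, which set the critical velocity of large nondipolar condensates [12,13].

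We consider a zero-temperature Gross-Pitaevskii condensate in the potential $m\omega_z^2z^2/2$, uniform in the $xy$ plane, with $\boldsymbol B\parallel\hat{\boldsymbol x}$. It has chemical potential $\mu$ (including the zero-point energy), peak density $n_0$ and areal density $n_{2D}$. Its sound speed, $mc^2=n_{2D}\,\partial\mu/\partial n_{2D}$, is isotropic. We write $v_\parallel=v_c(0^\circ)$ and $v_\perp=v_c(90^\circ)$. The profile, $c$ and $v_\perp$ are those of a nondipolar layer with coupling $g_\perp$.

At every thickness, $v_c(\alpha)$ is nonincreasing between $0^\circ$ and $90^\circ$ and satisfies

$$
\left(\frac{\sin^2\alpha}{v_\perp^2}+\frac{\cos^2\alpha}{v_\parallel^2}\right)^{-1/2}\le v_c(\alpha)\le\min\left\{v_\parallel,\frac{v_\perp}{|\sin\alpha|}\right\}. \tag{3}
$$

Moreover $v_\parallel\le c<v_{s,\perp}$, with $v_{s,\perp}$ evaluated at the peak density. The largest critical velocity of the layer thus lies below the smallest value of Eq. (2). The threshold is anisotropic if and only if $v_\perp<c$, a condition that does not involve $\lambda$.

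For thin layers this condition fails. We find that, for all $\lambda$,

$$
v_c(\alpha)=c\quad\text{for all }\alpha\qquad\text{if}\quad\mu\le\tfrac76\hbar\omega_z . \tag{4}
$$

A sufficient condition in terms of the peak density is $g_\perp n_0\le\frac23\hbar\omega_z$.

For layers of arbitrary thickness, our main result is that as $\varepsilon_{dd}\to1$,

$$
v_c(\alpha)=[1+o(1)]\,\min\left\{c,\;u,\;\frac{v_\perp}{|\sin\alpha|}\right\}, \tag{5}
$$

uniformly in $\alpha$ and in $\mu/\hbar\omega_z$. The velocity $u=x\sqrt{2\mu/m}$ is fixed by

$$
\ln\lambda=\frac{2\mu}{\hbar\omega_z}\left(x\sqrt{1+x^2}-\operatorname{arsinh}x\right). \tag{6}
$$

Whereas the homogeneous gas attains the lower bound in Eq. (3), the strongly dipolar layer attains the upper one.

The new scale $u$ has a simple origin. An excitation running along the field costs a dipolar energy of order $\lambda g_\perp n(z)$. It avoids this cost by retreating into the tail of the cloud, where the density is smaller than at the edge by a factor $1/\lambda$. There it is a free particle with an energy offset $mu^2/2$, whose Landau velocity is $u$. The tail decays so quickly that the offset grows only logarithmically with $\lambda$. Consequently, for large $\lambda$,

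$$
C^{-1}(\ln\lambda)^{1/3}\le\sup_\mu\frac{v_\parallel}{v_\perp}\le C(\ln\lambda)^{1/3}, \tag{7}
$$

where $C$ is a numerical constant.

In a thick layer $mc^2\simeq2\mu/3$ [14], and $u$ falls below $c$ for $\mu\gtrsim4.3\,\hbar\omega_z\ln\lambda$. At still larger $\mu$, Eq. (6) reduces to $u\simeq(3\hbar F\ln\lambda/2m^2)^{1/3}$, where $F=\omega_z\sqrt{2m\mu}$ is the trapping force at the surface. With Anglin's numerical value $v_\perp\approx(2\hbar F/m^2)^{1/3}$ [13], the anisotropy becomes $(\frac34\ln\lambda)^{1/3}$. This is about $1.4$ for $^{162}$Dy, although only as a leading-order estimate, since $\ln\lambda$ is not large.

Next we calculate the power $\dot E$ deposited by a weak beam along $z$, whose potential integrates to $U_0$ over the plane. It depends on the dipolar length scale $\ell=3g\varepsilon_{dd}n_{2D}/2mc^2$ and on a length $\xi$, given in Eq. (S5), which tends to $\hbar/2mc$ in a thin layer. In the regime of Eq. (4), as $\delta=v/c-1\to0^+$,

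$$
\dot E\simeq\frac{n_{2D}U_0^2}{mc}\times
\begin{cases}
\dfrac{\delta}{4\xi^3}, & \alpha=90^\circ,\\[2ex]
\dfrac{32\sqrt2}{15\pi}\,\dfrac{\delta^{5/2}}{\ell^3\cos^6\alpha}, & 0^\circ\le\alpha<90^\circ .
\end{cases} \tag{8}
$$

The threshold is the same in all directions, but the exponent is not. For $\ell\gg\xi$ the linear law is restricted to $\delta\ll(\xi/\ell)^2$.

For motion along the field we obtain the entire heating curve. As $\lambda\to\infty$ at any fixed thickness and Mach number $M=v/c>1$,

$$
\dot E\simeq\frac{n_{2D}U_0^2M}{\pi mc\,\ell^3}\Big[\big(M^4-M^2+\tfrac38\big)\operatorname{arcosh}M-\tfrac38M(2M^2-1)\sqrt{M^2-1}\Big]. \tag{9}
$$

This rises by a factor of about 170 between $M=1.5$ and $M=3$. A straight-line fit to such a curve gives an apparent threshold that depends on the fitted range. A difference between fitted thresholds therefore does not by itself establish an anisotropic Landau velocity.

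Finally, we compare with Ref. [5]. Its nominal values $v_{s,\perp}=0.42\,$mm/s and $\omega_z=2\pi\times168\,$Hz give $g_\perp n_0=0.43\,\hbar\omega_z$, within the range of Eq. (4). An extended layer with these parameters has an isotropic critical velocity $c\approx0.35\,$mm/s, whereas Eq. (2) predicts $2.6\,$mm/s along the field. The measured values are $0.36(3)\,$mm/s along the field and $0.16(2)\,$mm/s across it.

The closeness of the first value to $c$ should not be taken as a quantitative test. The cloud radii of $4$–$6\,\mu$m are smaller than $\ell\approx30\,\mu$m, the beam is not weak, and $g_\perp$ is sensitive to the uncertain scattering length. Our theory does not account for the transverse value. It does show that, at the nominal parameters, the observed ratio is not the ratio of Landau velocities of the corresponding extended layer.

In conclusion, we have bounded the critical velocity of an in-plane polarized dipolar layer for all thicknesses and directions, and determined it for thin layers and for strong dipolar coupling. Confinement reduces the anisotropy of the threshold from a power of $1-\varepsilon_{dd}$ to at most a cube root of its logarithm, while dissipation remains strongly directional. Like Eq. (2), these results belong to mean-field theory and describe weak probes. Beyond-mean-field terms will limit how closely $\varepsilon_{dd}=1$ can be approached at a given density. Uniform planar dipolar gases [15] are a natural setting in which to test Eqs. (4) and (8).

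---

# Supplemental Material

## Bogoliubov Equations & Sound

We set $\hbar=m=\omega_z=1$, $R=\sqrt{2\mu}>1$ and $\nu=\mu-\frac12$. The symbol $C$ denotes positive numerical constants, which may change from line to line.

The interaction at three-dimensional wave vector $\boldsymbol q$ is $g_\perp(1+\lambda q_x^2/q^2)$, so the ground state feels only $g_\perp$. Write $\rho=\phi^2=g_\perp n(z)$ and $N=\int\rho\,dz$. The function $\phi$ is positive, even and decreasing for $z>0$, has Gaussian tails, and solves

$$
H\phi=0,\qquad H=-\tfrac12\partial_z^2+W,\qquad W=\tfrac12(z^2-R^2)+\rho . \tag{S1}
$$

The eigenvalues $0=E_0<E_1<\dots$ of $H$ alternate in parity.

For an in-plane wave vector $\boldsymbol k$ at angle $\theta$ to the field, define

$$
L=H+\tfrac12k^2,\quad K=L+2\rho,\quad D=2\lambda k^2\phi\,G\,\phi,\quad G=(k^2-\partial_z^2)^{-1}.
$$

Note that $0<D\le2\lambda\rho$. The Bogoliubov equations are $(K+D\cos^2\theta)f=\omega h$ and $Lh=\omega f$. Their lowest branch is

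$$
\omega(\boldsymbol k)^2=\min_f\frac{\langle f,(K+D\cos^2\theta)f\rangle}{\langle f,L^{-1}f\rangle}, \tag{S2}
$$

where $f$ may be taken real. In particular $\omega\ge k^2/2$.

Let $K_0=H+2\rho$, with lowest eigenvalue $e>0$. Let $\Pi$ project onto $\phi$ and put $Q=1-\Pi$. Differentiating Eq. (S1) shows that $\chi=\partial_\mu\phi$ equals $K_0^{-1}\phi$, so $c^2=N/(2\langle\phi,\chi\rangle)$. The Cauchy-Schwarz inequality then gives

$$
2c^2\Pi\le K_0 . \tag{S3}
$$

Evaluating this on $\phi$ yields $c^2\le\int\rho^2/N<\rho(0)=v_{s,\perp}^2$. The identity $\langle\phi,H\phi\rangle=0$ implies $\int\rho^2/N\le\nu$. Testing $H\ge0$ on the oscillator ground state implies $\nu\le\rho(0)$. Hence

$$
c^2\le\nu\le\rho(0). \tag{S4}
$$

For long wavelengths we use $k^2L^{-1}=2\Pi+k^2Q(H+k^2/2)^{-1}$. With $\sigma=\lambda k\cos^2\theta$, the kernel of $D\cos^2\theta$ is $\sigma\phi(z)e^{-k|z-z'|}\phi(z')$. The compact operator $(K+D\cos^2\theta)^{-1}k^2L^{-1}$, whose eigenvalues are $k^2/\omega^2$, is therefore analytic in the independent variables $(k,\sigma)$ near $k=0$.

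At $k=0$ this operator has rank one, with eigenfunction $\chi$ and $\omega^2/k^2=c^2+N\sigma/2$. At $\sigma=0$, first-order perturbation theory in $k^2$ applies. For bounded $\sigma$ we obtain

$$
\frac{\omega^2}{k^2}=c^2\left[1+\ell k\cos^2\theta+\xi^2k^2+O(\sigma k+k^4)\right],\qquad
\xi^2=\frac{\|\chi\|^2-2c^2\langle Q\chi,H^{-1}Q\chi\rangle}{2\langle\phi,\chi\rangle}, \tag{S5}
$$

with $\ell=\lambda N/2c^2$. The term linear in $k$ is familiar from the frozen-profile spectrum [11]. Restricting the quotient in Eq. (S2) to $f\perp\phi$ shows, by the min-max principle, that all higher branches obey $\omega^2\ge eE_1$.

## Angular Dependence

For each $k$ and $f$, define

$$
s_\perp^2=\frac{\langle f,Kf\rangle}{k^2\langle f,L^{-1}f\rangle},\qquad
s_\parallel^2=\frac{\langle f,(K+D)f\rangle}{k^2\langle f,L^{-1}f\rangle}>s_\perp^2 .
$$

Equation (S2) becomes $\omega^2/k^2=\min_f(s_\perp^2\sin^2\theta+s_\parallel^2\cos^2\theta)$. Minimizing over $\theta$ first, by the Cauchy-Schwarz inequality, gives

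$$
v_c(\alpha)=\inf_{k,f}\left(\frac{\sin^2\alpha}{s_\perp^2}+\frac{\cos^2\alpha}{s_\parallel^2}\right)^{-1/2}. \tag{S6}
$$

Thus $v_\perp=\inf s_\perp$, which is independent of $\lambda$, and $v_\parallel=\inf s_\parallel$. Monotonicity in $\alpha$ and both bounds in Eq. (3) follow. Letting $k\to0$ in Eq. (S5) gives $v_\parallel\le c$.

If $v_\perp=c$, then $v_c=c$ in all directions. If $v_\perp<c$, consider $\omega(k\hat{\boldsymbol x})/k$. It is continuous, exceeds $v_\perp$ at each $k$, and tends to $c$ and $\infty$ at the two ends of the range. Hence $v_\parallel>v_\perp$.

## Isotropic Regime

Let $\nu\le2/3$. Since $\rho\ge0$, comparison with the oscillator gives $E_j\ge j-\nu$. Together with Eq. (S4), this yields $E_1\ge c^2/2$ and $E_2\ge2c^2$.

On even functions,

$$
K-c^2k^2L^{-1}=(K_0-2c^2\Pi)+\frac{k^2}{2}\left[1-2c^2Q\left(H+\frac{k^2}{2}\right)^{-1}\right].
$$

The first term is nonnegative by Eq. (S3). The second is strictly positive for $k>0$, because $E_2\ge2c^2$.

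On odd functions, $L^2\ge(E_1+k^2/2)^2\ge2E_1k^2\ge c^2k^2$. Hence $K>L\ge c^2k^2L^{-1}$.

Therefore $\omega(\boldsymbol k)>ck$ for all $\boldsymbol k\ne0$, which proves Eq. (4). The condition on the peak density follows from Eq. (S4). Since $\chi$ is even, $E_2\ge2c^2$ also gives $\xi^2>0$.

## Density Profile

In this regime Eq. (5) already holds, since $u$ diverges with $\lambda$. In this section and the next two we therefore assume $\nu\ge2/3$. The scales $R^{-1/3}$ and $R^{2/3}$ below are those of the known boundary layer [16], but we need bounds that are uniform in $R$.

The logarithmic derivative $w=-\phi'/\phi$ is nonnegative for $z\ge0$ and obeys

$$
w'=w^2-(z^2-R^2)-2\rho . \tag{S7}
$$

We first show that $p=w'\ge0$. One has $p(0)\ge0$ and $p'=2w(p+2\rho)-2z$. At a negative local minimum of $p$, the condition $p'=0$ would give $p+2\rho=z/w>0$. Then $p''=2p(p+2\rho)-8\rho w^2-2<0$, which is impossible at a minimum. So if $p$ ever became negative, it would remain negative. In that case $w$ would be bounded, and Eq. (S7) would drive it below zero, a contradiction.

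Multiplying Eq. (S1) by $\phi'$ and integrating gives

$$
w^2=z^2-R^2+\rho+\frac{2}{\rho(z)}\int_z^\infty z'\rho(z')\,dz' .
$$

Since $w$ increases, the last term is at most $z/w+1/(2w^2)$. Combining this with $w'\ge0$ in Eq. (S7) gives

$$
2\rho\le w^2-(z^2-R^2)\le\frac{2z}{w}+\frac1{w^2}.
$$

For $z\ge R$, put $u_z=\sqrt{z^2-R^2}$. If $w>u_z+2z^{1/3}$, the middle expression would exceed $4z^{2/3}$ while the right one would be below $\frac54z^{2/3}$. Hence

$$
u_z\le w\le u_z+2z^{1/3},\qquad \rho(R)\le2R^{2/3}. \tag{S8}
$$

Now define

$$
S(z)=2\int_R^zu_{z'}\,dz'=\int_0^{u_z}\frac{2t^2\,dt}{\sqrt{R^2+t^2}},\qquad\text{so that}\quad S\le\frac{u_z^3}{z}\le\frac32S . \tag{S9}
$$

Equation (6) states that $u=u_z$ at the point where $S(z)=\Lambda\equiv\ln\lambda$. Equation (S9) implies $u_z^2\ge S$ and $d\ln S/d\ln u_z\ge2$. Integrating Eq. (S8) and using $z-R\le u_z^2/z$ gives

$$
\rho(R)\,e^{-S-6S^{2/3}}\le\rho(z)\le\rho(R)\,e^{-S}. \tag{S10}
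$$

For $0\le z\le R$, we test $H\ge0$ on a half sine wave supported in $[z,z+R^{-1/3}]$. As $\rho$ decreases, this gives

$$
W(z)\ge-7R^{2/3}, \tag{S11}
$$

which is trivial for $z\ge R$.

If $R\ge8$, Eq. (S11) gives $\rho\ge R^{2/3}$ at $z^2=R^2-16R^{2/3}$. This point lies within $16R^{-1/3}$ of $R$. If $R<8$, we use $\rho(0)\ge2/3$ instead. In both cases the bound $w\le2R^{1/3}$ on $[0,R]$ leads to

$$
\rho(R)\ge R^{2/3}/C . \tag{S12}
$$

Finally, $K_0\ge tW+2\rho$ for $0\le t\le1$, because $H\ge0$ and $H\ge W$. Where $z^2-R^2\ge2R^{2/3}$, we have $W\ge R^{2/3}$. Elsewhere $\rho\ge R^{2/3}/C$ by Eqs. (S9), (S10) and (S12), and $W$ obeys Eq. (S11). A sufficiently small fixed $t$ therefore gives

$$
e\ge R^{2/3}/C . \tag{S13}
$$

## Upper Bound & Transverse Velocity

For normalized $f$, one has $\langle f,L^{-1}f\rangle\ge1/\langle f,Lf\rangle$. Equation (S2) and the inequality of arithmetic and geometric means then give

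$$
\omega(k\hat{\boldsymbol x})\le\tfrac12k^2+\langle f,[H+(1+\lambda)\rho]f\rangle .
$$

Take a half sine wave on $[a,a+a^{-1/3}]$ with $a\ge R$, divide by $k$, and minimize over $k$. The result is

$$
v_\parallel^2\le u_a^2+13a^{2/3}+2(2+\lambda)\rho(a).
$$

For $\lambda\ge2$, choose $S(a)=\Lambda$. Equations (S8)–(S10) give

$$
v_\parallel^2\le u^2\left(1+21\Lambda^{-2/3}\right). \tag{S14}
$$

Setting $\lambda=0$ and $a=R$ bounds $v_\perp$ from above. Equation (S2) also gives $\omega^2\ge ek^2/2$. With Eq. (S13),

$$
R^{1/3}/C\le v_\perp\le\sqrt{21}\,R^{1/3}. \tag{S15}
$$

If $u\le R$, Eq. (S9) gives $u^3\le CR\Lambda$. If $u>R$, it gives $R^2<u^2\le C\Lambda$. Since $c\le R$, we conclude that for $\Lambda\ge1$

$$
\min\{c,u\}\le C(R\Lambda)^{1/3},\qquad u^2\le CR^{2/3}\Lambda . \tag{S16}
$$

Equations (S14)–(S16) and $v_\parallel\le c$ prove the upper bounds in Eqs. (5) and (7).

## Lower Bound

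Fix $0<\eta<\frac12$ and define $a$, $v$, $d$ and $\Gamma$ by

$$
S(a)=(1-\eta)\Lambda,\quad v=(1-\eta)^2\min\{c,u_a\},\quad d=\frac{2}{\eta^2u_a},\quad\Gamma=\lambda\rho(a+d).
$$

Then $u_a\ge(1-\eta)u$. We will show that for large $\lambda$, independently of $R$ and $k$, all real $f$ and $h$ satisfy

$$
2vk\langle f,h\rangle\le\langle f,(K+D)f\rangle+\langle h,Lh\rangle . \tag{S17}
$$

Choosing $h=vkL^{-1}f$ then gives $v_\parallel\ge v$. Below, all limits are for $\lambda\to\infty$ at fixed $\eta$ and are uniform in $R$ and $k$.

By Eq. (S9), $ad/u_a^2$ and $d/u_a$ tend to zero. Hence $u_{a+d}\le2u_a$ and $S(a+d)\le S(a)+8/\eta^2$ for large $\lambda$. Equations (S10) and (S12) then give $\Gamma\ge R^{2/3}\lambda^{\eta/2}$. With Eq. (S16),

$$
v^2/\Gamma\to0 . \tag{S18}
$$

*Separating the tails.* Write $h=\phi\psi$, so that $\langle h,Lh\rangle=\frac12\int\rho(\psi'^2+k^2\psi^2)$. Let $\|\cdot\|_a$ be the $L^2$ norm on $|z|>a$. By averaging, there is a point $b\in[a,a+d]$ with $h(b)^2+h(-b)^2\le\|h\|_a^2/d$.

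Let $\tilde\psi$ equal $\psi$ for $|z|\le b$, and continue it outside as $\psi(\pm b)e^{-k(|z|-b)}$. Then

$$
\int(\tilde\psi'^2+k^2\tilde\psi^2)\le\frac{2\langle h,Lh\rangle+k\|h\|_a^2/d}{\rho(a+d)} .
$$

The Cauchy-Schwarz inequality for the operator $G$ gives

$$
2vk\langle f,\phi\tilde\psi\rangle\le\langle f,Df\rangle+\frac{v^2}{2\lambda}\int(\tilde\psi'^2+k^2\tilde\psi^2).
$$

The remainder $h-\phi\tilde\psi$ is supported in $|z|>b$, where $|w|\ge u_a$. On that region the squared norm of $\phi\tilde\psi$ is at most $\|h\|_a^2/(2u_ad)=\eta^2\|h\|_a^2/4$. Adding the two contributions and using $1/(2d)\le u_a$, we find

$$
2vk\langle f,h\rangle\le\langle f,Df\rangle+\frac{v^2}{\Gamma}\Big[\langle h,Lh\rangle+ku_a\|h\|_a^2\Big]+(2+\eta)\,vk\,\|f\|_a\|h\|_a . \tag{S19}
$$

To control the tails we use the classical Hardy inequality obtained by expanding $\int\rho(\psi'-\beta\psi)^2\ge0$ for a function $\beta(z)$:

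$$
\langle h,Hh\rangle\ge\int h^2\left[w\beta-\tfrac12(\beta'+\beta^2)\right]. \tag{S20}
$$

*Short wavelengths, $ka\ge1/\eta$.* With $\beta=k\tanh kz$, Eq. (S20) gives $L\ge kw\tanh kz$. Since $\tanh(1/\eta)\ge1-\eta$,

$$
(1-\eta)\,ku_a\|h\|_a^2\le\langle h,Lh\rangle .
$$

The same holds for $f$, and $L\le K$. The last term of Eq. (S19) is therefore at most $(1-\eta/2)(\langle f,Kf\rangle+\langle h,Lh\rangle)$. The middle term is at most $3(v^2/\Gamma)\langle h,Lh\rangle$. Equation (S17) follows from Eq. (S18).

*Long wavelengths, $ka<1/\eta$.* Split $h=\Pi h+h_1$, so that $\langle h,Lh\rangle=\frac12k^2\|\Pi h\|^2+\langle h_1,Lh_1\rangle$. By Eq. (S3),

$$
2vk\langle f,\Pi h\rangle\le\tfrac12k^2\|\Pi h\|^2+2v^2\|\Pi f\|^2\le\tfrac12k^2\|\Pi h\|^2+(1-\eta)\langle f,Kf\rangle . \tag{S21}
$$

To estimate $h_1$, put $\psi_0=\psi-\psi(0)$. Then $h_1=\phi(\psi_0-\bar\psi_0)$, where $\bar\psi_0=\int\rho\psi_0/N$. Equation (S20) for $\phi\psi_0$, with $\beta=1/z$ on each half-line, gives

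$$
\|\phi\psi_0\|_a^2\le\frac{a}{u_a}\langle h_1,Hh_1\rangle ,
$$

because $w/z\ge u_a/a$ for $|z|>a$.

Since $w$ increases, $\int_z^\infty\rho\le N\rho(z)/2\rho(0)$ for $z\ge0$. Integration by parts then gives $|\bar\psi_0|\le\int\rho|\psi'|/2\rho(0)$, and hence

$$
\bar\psi_0^2\le\frac{N}{2\rho(0)^2}\langle h_1,Hh_1\rangle .
$$

We also have $\|\phi\|_a^2\le\rho(0)/u_a$, and thus $N\le3a\rho(0)$ for large $\lambda$. The triangle inequality and $(1+\sqrt{3/2})^2<5$ now yield

$$
\|h_1\|_a^2\le\frac{5a}{u_a}\langle h_1,Lh_1\rangle .
$$

We apply Eq. (S19) to $h_1$. Its middle term is at most $(1+5/\eta)(v^2/\Gamma)\langle h_1,Lh_1\rangle$. Using $\|f\|^2\le\langle f,Kf\rangle/e$, its last term is at most $\kappa(\langle f,Kf\rangle+\langle h_1,Lh_1\rangle)$, where

$$
\kappa^2=C\,\frac{v^2k^2a}{u_ae}\le\frac{CR^{1/3}}{\eta^2a}\le\frac{C}{\eta^2a^{2/3}}\to0 .
$$

Here we used $v^2\le Ru_a$, Eq. (S13), $a\ge R$ and $a^2\ge S(a)$. Adding Eq. (S21) proves Eq. (S17).

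As $\eta$ is arbitrary, we have shown, together with Eq. (S14), that

$$
v_\parallel=[1+o(1)]\,V,\qquad V=\min\{c,u\}. \tag{S22}
$$

*Other directions.* Take a velocity with $|\boldsymbol v|\le(1-\eta)V$ and $|v_y|\le(1-\eta)v_\perp$, and put $\tau=\eta v_\perp/V$. For $|\cos\theta|\le\tau$,

$$
\boldsymbol k\cdot\boldsymbol v\le kv_\perp\le\omega(\boldsymbol k).
$$

For $|\cos\theta|>\tau$, Eq. (S2) is the problem along the field with $\lambda$ replaced by $\lambda\cos^2\theta>\lambda\tau^2$. Equations (S15) and (S16) give $\tau\ge\eta/(C\Lambda^{1/3})$, so $\ln(\lambda\tau^2)\ge[1-o(1)]\Lambda$. Equation (S22) then gives $\omega\ge[1-o(1)]kV\ge\boldsymbol k\cdot\boldsymbol v$. This completes the proof of Eq. (5).

*Largest anisotropy.* Let $R\to\infty$ at fixed large $\lambda$. From $K_0\ge\rho+e/2$ and Eqs. (S8), (S10) and (S13),

$$
\langle\phi,\chi\rangle\le\int\frac{\rho}{\rho+e/2}\le2R+C .
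$$

Equation (S11) gives $N\ge\frac23R^3-14R^{5/3}$. Thus $c\ge R/C$, which eventually exceeds $u$ by Eq. (S16). Since $u^3\ge R\Lambda$, Eqs. (S15) and (S22) prove the lower bound in Eq. (7).

## Heating Rate

We use the golden rule, as in Refs. [7,17]. For a beam with Fourier transform $U_{\boldsymbol k}$, continuous at $\boldsymbol k=0$,

$$
\dot E=\frac1{2\pi}\int d^2k\,|U_{\boldsymbol k}|^2\sum_jZ_j\,\delta(\omega_j-\boldsymbol k\cdot\boldsymbol v),\qquad
Z_j=\frac{n_{2D}}{N}\frac{\langle\phi,f_j\rangle^2}{\langle f_j,L^{-1}f_j\rangle},
$$

where $j$ labels the branches. In both limits below, only $k\to0$ with bounded $\sigma$ contributes. The higher branches are then gapped. On the lowest one $f\to\chi$ and $Z\simeq n_{2D}k^2/2$. Hence

$$
\dot E\simeq\frac{n_{2D}U_0^2}{4\pi}\int d\theta\int_0^\infty k^2\,dk\;\delta\!\left(\frac{\omega}{k}-v\cos(\theta-\alpha)\right). \tag{S23}
$$

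*Onset.* For $\nu\le2/3$ we have $\omega>ck$ strictly and $\omega\ge k^2/2$. As $v\to c^+$, the resonance therefore shrinks to $k=0$ and $\vartheta=\theta-\alpha=0$.

For $\cos\alpha\neq0$, Eq. (S5) places the resonance at $\ell k\cos^2\alpha+\vartheta^2=2\delta$ to leading order. The double integral in Eq. (S23) becomes

$$
\frac{2}{c\,\ell^3\cos^6\alpha}\int_{-\sqrt{2\delta}}^{\sqrt{2\delta}}(2\delta-\vartheta^2)^2\,d\vartheta=\frac{128\sqrt2}{15}\,\frac{\delta^{5/2}}{c\,\ell^3\cos^6\alpha}.
$$

For $\alpha=90^\circ$, both $k$ and $\vartheta$ are of order $\sqrt\delta$, so the dipolar term $\ell k\vartheta^2$ is of higher order. The resonance is the half ellipse $\xi^2k^2+\vartheta^2=2\delta$, and polar coordinates give $\pi\delta/(c\xi^3)$ for the double integral. These two results are Eq. (8).

*Strong dipolar coupling.* Fix any $\mu$, let $\alpha=0$ and $v=Mc$, and send $\lambda\to\infty$. Resonant modes have $k\le2v$ and $\cos\theta\ge v_\perp/v$.

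Their wave numbers tend to zero. Otherwise there would be a sequence of normalized modes with $k$ converging to a positive value and $\langle f,(K+D\cos^2\theta)f\rangle$ bounded. Since $K$ has compact resolvent, a subsequence would converge to a nonzero $f$ with $\langle\phi f,G\phi f\rangle=0$. This is impossible because $G>0$.

The parameter $\sigma$ also stays bounded. Indeed, $\omega^2/k^2$ increases with $\sigma$, and for any fixed $\sigma>2(v^2-c^2)/N$ it exceeds $v^2$ once $k$ is small.

Equation (S5), whose remainder is analytic and may be differentiated, therefore applies. At leading order the resonance lies at $\ell k=M^2-\sec^2\theta$, where $\partial_k(\omega/k)=c\ell\cos\theta/2M$. Substituting $t=\tan\theta$ in Eq. (S23) gives

$$
\dot E\simeq\frac{n_{2D}U_0^2M}{2\pi c\,\ell^3}\int_{-\sqrt{M^2-1}}^{\sqrt{M^2-1}}\frac{(M^2-1-t^2)^2}{\sqrt{1+t^2}}\,dt .
$$

The integral is elementary and yields Eq. (9). As $M\to1$, it reduces to the second line of Eq. (8) at $\alpha=0$.
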